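# Selected wavelength and mode selection threshold of an autocatalytic medium in differential shear flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the fastest growing mode of an activator–inhibitor medium whose two species follow a shear flow at speeds in the ratio δ. The linearized equations are treated without an effective-diffusion ansatz. For small δ and large flow speed U, the selected mode in a smooth duct of arbitrary cross-section is transverse, and we obtain its wavelength with the exact prefactor. At δ = 0 the wavelength grows as $U^{1/3}$ and does not depend on the diffusivity of the advected species. For 0 < δ < 1 we obtain the wavelength, growth rate and location of the selected mode in wide channels. Longitudinal stripes win only in a window of δ whose size is of order $H^{-1}$ in Couette flow and $H^{-2}$ in Poiseuille flow, where H measures the channel width.

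## I. INTRODUCTION

A reacting medium can lose its homogeneous state through unequal diffusion [1] or through unequal advection of its species [2]. For uniform flow, Siero et al. showed that the primary instability produces stripes perpendicular to the flow [3]. Shear makes the problem harder, because plane waves are no longer eigenmodes. Equal advection was studied for unbounded linear shear by Spiegel and Zaleski [4], and for a channel by Vasquez [5]. Baouche, Mondal and Kurzthaler recently gave a Taylor–Aris theory of equal advection in slender channels [6]. For differential advection, Stucchi and Vasquez analyzed the onset of instability in a two-layer model and in Poiseuille flow [7].

Ayodele, Raabe and Varnik [8] asked which mode is selected when shear and differential advection act together. For the Gray–Scott model they found transverse stripes at δ = 0, longitudinal stripes at δ = 1, and coexistence near δ = 0.7. They explained this by a scaling ansatz, in which a shear rate $\dot\gamma$ multiplies the streamwise diffusivity of the advected species by $1+(\tau_A\dot\gamma)^2$. The pattern length is then $l_A\sqrt{1+(\tau_A\dot\gamma)^2}$, where $\tau_A$ and $l_A$ are the reaction time and diffusion length of that species.

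In this work we solve the linear selection problem in the limits of strong flow and of wide channels, keeping the full dependence on the cross-stream coordinate. The strong-flow wavelength at δ = 0 turns out to be set by a thin layer at the wall, which effective diffusivities do not capture. We also find the order of magnitude of 1 − δ at which the selected mode changes type. The analysis draws on Taylor dispersion [9], the Lévêque wall scaling [10], and the theory of scalar diffusion operators with imaginary potentials [11–13]. To our knowledge, the resulting selection laws for the coupled system are new.

## II. THE MODEL

The duct is $\mathbb R\times\Omega$, where the cross-section Ω is a bounded interval or a smooth bounded connected domain. The velocity is $Uu(y)\hat{\mathbf x}$. In units of $\tau_A$ and $l_A$, the model of Ref. [8] is

$$
\begin{aligned}
\partial_tA+Uu\,\partial_xA&=D_A\nabla^2A+1-A-AB^2,\\
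\partial_tB+\delta Uu\,\partial_xB&=D_B\nabla^2B+\tau(\eta AB^2-B),
\end{aligned}
$$

with no-flux walls, $\tau=\tau_A/\tau_B$, and $0\le\delta\le1$.

We linearize about $B_e=(\eta+\sqrt{\eta^2-4})/2$, $A_e=1/(\eta B_e)$, and take perturbations $(a(y),b(y))e^{\lambda t+ikx}$. By conjugation we may assume $k\ge0$. After a constant rescaling of $a$, and with $s=kU$,

$$
(\lambda+\mu+D_Ak^2+isu)\,a-D_A\nabla^2a=-gb,\tag{1}
$$

$$
(\lambda-\nu+D_Bk^2+i\delta su)\,b-D_B\nabla^2b=ga.\tag{2}
$$

From here on ∇ acts on $y$, and all boundary conditions are of Neumann type. The coefficients are $\mu=\eta B_e$, $\nu=\tau$ and $g^2=\kappa=2\tau B_e^2$. We allow arbitrary positive $\mu,\nu,\kappa,D_A,D_B$, so the results apply to other activator–inhibitor kinetics as well.

Multiplying by $\bar a$ and $\bar b$, integrating, and adding real parts gives, in $L^2$ norms,

$$
(\nu-\operatorname{Re}\lambda)\|b\|^2=D_B\big(k^2\|b\|^2+\|\nabla b\|^2\big)+(\mu+\operatorname{Re}\lambda+D_Ak^2)\|a\|^2+D_A\|\nabla a\|^2.\tag{3}
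$$

The spectrum is discrete, $k$ enters through a bounded perturbation, and $\operatorname{Re}\lambda\le\nu-k^2\min(D_A,D_B)$. Hence the largest growth rate σ over all $k$ is attained. We call any mode attaining it *selected*. Modes with $k=0$ are *longitudinal* and do not feel the flow.

To compare with longitudinal stripes, let $D_A>D_B$ and define

$$
\rho=\sqrt{D_A/D_B},\qquad q_c=\frac{g(\rho+\rho^{-1})-\mu-\nu}{D_A-D_B},\qquad \sigma_T=\nu-\frac g\rho-D_Bq_c .
$$

The medium is in the *Turing regime* if $\mu>\nu$, $q_c>0$ and $\sigma_T>0$. The parameters of Fig. 1(a–c) of Ref. [8] satisfy these conditions. The definitions give

$$
\mu+\sigma_T+D_Aq_c=g\rho,\qquad \nu-\sigma_T-D_Bq_c=g/\rho.\tag{4}
$$

Let $J_q$ be the flow-free stability matrix at squared wavenumber $q$. By Eq. (4), $\sigma_T-J_q$ has positive trace and determinant $D_AD_B(q-q_c)^2$. Thus $\sigma_T<\nu$ is the largest flow-free growth rate. The best longitudinal mode attains it when $q_c$ is a Neumann eigenvalue of Ω, and we then call the channel *resonant*. In any wide planar channel of width of order $H$, the best longitudinal growth rate is $\sigma_T-O(H^{-2})$.

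Below, $c$ and $C$ denote positive constants, $\langle\cdot\rangle$ is the cross-sectional mean, and $X\sim Y$ means $X/Y\to1$.

## III. RESULTS

### A. Selected modes

We begin with a fixed duct. Let $u$ be smooth on $\bar\Omega$ and positive except on a nonempty union Γ of boundary components, the walls at rest. On Γ we assume $u=0$ and $\nabla u\ne0$. Let Θ be the mean-zero Neumann solution of $-\nabla^2\Theta=u-\langle u\rangle$, and put

$$
S=\frac1{|\Omega|}\oint_\Gamma\frac{d\Sigma}{|\nabla u|},\qquad T=\langle|\nabla\Theta|^2\rangle,\qquad D_B^{\rm eff}=D_B+\frac{\delta^2U^2T}{D_B}.
$$

In a planar channel the integral is a sum over the walls at rest.

**Theorem 1 (transverse stripes).** *Let $U\to\infty$ and $\delta\to0$ at any relative rate, with δ = 0 allowed. Every selected mode satisfies*

$$
k\sim k_*=\left(\frac{\pi\kappa S}{12\,U D_B^{\rm eff}}\right)^{1/3},\qquad \nu-\sigma\sim3D_B^{\rm eff}k_*^2.\tag{5}
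$$

*The mode is transverse: normalized by $\langle b\rangle=1$, it satisfies $b\to1$ in $H^1(\Omega)$.*

Our standard planar profiles are

$$
u=1-(y/H)^m,\tag{6}
$$

with $m=1$ on $(0,H)$ for Couette flow and $m=2$ on $(-H,H)$ for Poiseuille flow. The geometric constants are as follows.

| Flow | $S$ | $T$ |
|---|---|---|
| Plane Couette | $1$ | $H^2/120$ |
| Plane Poiseuille | $1/2$ | $8H^2/945$ |
| Pipe of radius $H$, $u=1-r^2/H^2$ | $1$ | $H^2/192$ |

For Couette flow with δ = 0 and $U=\dot\gamma H$, the selected wavelength is therefore

$$
\frac{2\pi}{k}\sim2\pi\left(\frac{12D_B\dot\gamma H}{\pi\kappa}\right)^{1/3}.\tag{7}
$$

It grows as $\dot\gamma^{1/3}$, whereas the pattern length of Ref. [8] grows as $\dot\gamma$. Shear dispersion enters Eq. (5) only through the activator.

For larger δ we use the profiles (6) and define

$$
N=(1-\delta)H^m,\qquad \ell=N^{1/(m+3)},\qquad K=\kappa(\mu+\nu),
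$$

$$
E_1=\tfrac12|a_1'|D_B^{1/3},\qquad E_2=(D_B/2)^{1/2}.
$$

Here $a_n'$ are the zeros of Ai′, all real and negative, with $a_1'\approx-1.019$.

**Theorem 2 (wide channels).** *Fix $\delta_0>0$. Let $\delta_0\le\delta<1$, $N\to\infty$ and $(1-\delta)U/\ell^2\to\infty$. Every selected mode satisfies*

$$
k\sim\frac{\omega_*}{(1-\delta)U},\qquad \nu-\sigma\sim\frac{(m+3)K}{\omega_*^2},\tag{8}
$$

*where*

$$
\omega_*=\left[\frac{(m+2)K}{E_m}\right]^{\frac{m+2}{2m+6}}\left(\frac N\delta\right)^{\frac1{m+3}}.
$$

*The mode is concentrated at the fastest streamline: the limiting fraction of $\|b\|^2$ in $|y|>M\ell$ tends to zero as $M\to\infty$.*

The condition on $U$ holds whenever $U\ge\gamma_0H^m$ with a fixed $\gamma_0>0$. In Couette flow this is simply a lower bound on the shear rate.

**Theorem 3 (longitudinal stripes).** *Assume the Turing regime and a profile (6). There is $c>0$, depending only on $\mu,\nu,\kappa,D_A,D_B$, with the following property. If $H\ge1$ and $N\le c$, then for all $U>0$ and all $k$, every eigenvalue satisfies*

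$$
\operatorname{Re}\lambda\le\sigma_T-c\min\{1,(kU/H^m)^2\}.\tag{9}
$$

These two theorems locate the change of mode. Consider the Turing regime with $\delta\ge\delta_0$, $U\ge\gamma_0H^m$ and large $H$.

- If $N\ge C$, Theorem 2 gives $\sigma>\sigma_T$. A mode with $k>0$ then outgrows every longitudinal mode.
- If $N\le c$, Theorem 3 shows that only longitudinal modes are selected in a resonant channel. For other widths it gives $k=O(H^{m-1}/U)$, so any streamwise variation of the selected mode is on a scale of order $H$ or longer.

The transition therefore takes place in the range

$$
cH^{-m}\le1-\delta\le CH^{-m}.\tag{10}
$$

In particular, at any fixed δ in (0,1), such as 0.7, the two families cannot have equal growth rates in a sufficiently wide channel.

### B. Shear dispersion effects

For $\operatorname{Re}z>0$ let

$$
R=(z-D_A\nabla^2+isu)^{-1}.
$$

Then $\|R\|\le1/\operatorname{Re}z$, $\operatorname{Re}\langle\bar vRv\rangle\ge0$ and $\langle v_1Rv_2\rangle=\langle v_2Rv_1\rangle$. With $z=\lambda+\mu+D_Ak^2$, Eqs. (1) and (2) become

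$$
\big(\lambda-\nu+D_Bk^2-D_B\nabla^2+i\delta su+\kappa R\big)b=0.\tag{11}
$$

The first lemma measures how much inhibition survives a fast flow.

**Lemma 1.** *In the setting of Theorem 1, let $s\to\infty$ with $z$ in a compact subset of $\operatorname{Re}z>0$. Then $R\to0$ strongly, and $f=R1$ satisfies*

$$
\|f\|=O(s^{-2/3}),\qquad \operatorname{Re}\langle f\rangle\sim\frac{\pi S}{6s},\tag{12}
$$

*all uniformly in $z$.*

*Proof.* For $F\in C_c^\infty(\Omega)$ put $v=F/(isu)$. Then $RF=v-R(z-D_A\nabla^2)v=O(1/s)$. Density gives strong convergence.

Let $\Psi=\pi(\mathrm{Gi}+\mathrm{Ai}/\sqrt3)$, where Gi is the Scorer function. By Ref. [14], Ψ is entire and real on the real axis, with $-\Psi''+x\Psi=1$ and $\Psi'(0)=0$. Moreover $\Psi=x^{-1}+O(x^{-4})$ in closed subsectors of $|\arg x|<\pi/3$, and this expansion may be differentiated. Hence $\Phi(\xi)=e^{-i\pi/3}\Psi(e^{i\pi/6}\xi)$ satisfies, for $\xi\ge0$,

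$$
-\Phi''+i\xi\Phi=1,\qquad\Phi'(0)=0,\qquad\Phi^{(j)}=O\big((1+\xi)^{-1-j}\big).
$$

Multiply the equation by $\bar\Phi$, integrate, and take the real part. This gives

$$
\int_0^\infty|\Phi'|^2d\xi=\lim_{X\to\infty}\operatorname{Re}\int_0^X\Phi\,d\xi=\lim_{X\to\infty}\operatorname{Im}\int_0^{Xe^{i\pi/6}}\Psi\,dx=\frac\pi6.\tag{13}
$$

For the last step, deform the path to $[0,X]$ followed by a circular arc. Only the arc contributes to the imaginary part.

Choose a smooth positive function α on $\bar\Omega$ equal to $(D_A|\nabla u|^2)^{-1/3}$ on Γ. Set

$$
\epsilon=s^{-1/3},\qquad\xi=\alpha u/\epsilon,\qquad f_0=\epsilon^2\alpha\,\Phi(\xi).
$$

The function $D_A\alpha|\nabla(\alpha u)|^2$ equals 1 on Γ, and $u$ is comparable to the distance from Γ. This function is therefore $1+O(\epsilon\xi)$. Since $isuf_0=i\xi\Phi$,

$$
(z-D_A\nabla^2+isu)f_0-1=O\big(\epsilon(1+\xi)^{-2}+\epsilon^2\big).
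$$

The normal derivative of $f_0$ is $O(\epsilon^2)$. On Γ this follows from $\Phi'(0)=0$, and on the other walls from the decay of Φ′.

The trace inequality on surfaces parallel to Γ gives $\int\epsilon(1+\xi)^{-2}|v|\le C\epsilon^2\|v\|_{H^1}$. Testing the equation for $f-f_0$ with its conjugate now yields $\|f-f_0\|_{H^1}=O(\epsilon^2)$. This proves the first part of Eq. (12), and also

$$
\nabla f=\epsilon\alpha\Phi'(\xi)\nabla(\alpha u)+O_{L^2}(\epsilon^2).
$$

Near Γ the volume element is asymptotically $\epsilon\,d\xi\,d\Sigma/(\alpha|\nabla u|)$. By Eq. (13),

$$
D_A\int_\Omega|\nabla f|^2\sim\epsilon^3\,\frac\pi6\oint_\Gamma\frac{d\Sigma}{|\nabla u|}.
$$

Finally, $\operatorname{Re}\langle f\rangle=\operatorname{Re}z\,\langle|f|^2\rangle+D_A\langle|\nabla f|^2\rangle$, and the first term is $O(\epsilon^4)$. ∎

Because the operator is not self-adjoint, an approximate eigenfunction does not guarantee a nearby eigenvalue. We use instead the operator form of Hurwitz's theorem (cf. Ref. [15]).

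**Lemma 2.** *Let $\mathcal F_j(\zeta)$ be holomorphic families of the form identity plus compact, converging uniformly in norm near $\zeta_0$ to $\mathcal F(\zeta)$. If $\zeta_0$ is an isolated point of non-invertibility of $\mathcal F$, then $\mathcal F_j(\zeta_j)$ has a nontrivial kernel for some $\zeta_j\to\zeta_0$.*

*Proof.* On a small circle around $\zeta_0$, the inverses $\mathcal F_j^{-1}$ are uniformly bounded for large $j$. If they existed throughout the disk along a subsequence, the maximum principle would bound $\mathcal F_j(\zeta_0)^{-1}$. Then $\mathcal F(\zeta_0)$ would be invertible. The Fredholm alternative completes the argument. ∎

*Proof of Theorem 1.* Write $\zeta=\lambda-\nu+D_Bk^2$.

**Existence.** At $k=k_*$ we have $k\to0$, $s\to\infty$ and $(\delta s)^3\le C\delta\to0$. The operator $G=(1-D_B\nabla^2)^{-1}$ is compact, so $\|RG\|\to0$ by Lemma 1. Composing the operator in Eq. (11) with $G$ gives a family converging to $I+(\zeta-1)G$, which is singular at ζ = 0. Lemma 2 provides an eigenvalue with $\operatorname{Re}\lambda\to\nu$. In particular $\sigma\to\nu$.

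**Structure of the competing modes.** Take any sequence of modes with $\operatorname{Re}\lambda\to\nu$. Equation (3) gives $k\to0$ and allows the normalization

$$
b=1+h,\qquad\langle h\rangle=0,\qquad\|h\|_{H^1}+\|a\|_{H^1}\to0.
$$

Testing Eq. (2) with 1 and with $u$ gives

$$
\zeta\langle b\rangle+i\delta s\langle ub\rangle\to0,\qquad\zeta\langle ub\rangle+i\delta s\langle u^2b\rangle\to0.
$$

The coefficient matrix tends to the Gram matrix of 1 and $u$, which is invertible. Thus $\zeta\to0$ and $\delta s\to0$. The mean of Eq. (1) is $z\langle a\rangle+is\langle ua\rangle=-g$, which forces $s\to\infty$.

**Growth rate.** Test Eq. (11) with $\bar h$ and take the real part. Using $\operatorname{Re}\langle\bar hRh\rangle\ge0$ and Poincaré's inequality,

$$
\|h\|_{H^1}=O(\delta s+s^{-2/3}).
$$

Next test Eq. (11) with Θ. We have $\langle\nabla\Theta\cdot\nabla h\rangle=\langle uh\rangle$, $\langle\Theta u\rangle=T$, and $\langle\Theta Rh\rangle=\langle hR\Theta\rangle=o(\|h\|)$. Therefore

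$$
D_B\langle uh\rangle=-i\delta sT+o(\delta s)+O(s^{-2/3}).
$$

The mean of Eq. (11) is

$$
\zeta+i\delta s\big(\langle u\rangle+\langle uh\rangle\big)+\kappa\langle f\rangle+\kappa\langle fh\rangle=0.
$$

Take its real part and insert the preceding estimates. The cross terms are negligible because $\delta s\cdot s^{-2/3}\le s^{-1/6}(\delta^2s^2+s^{-1})$. We obtain

$$
\nu-\operatorname{Re}\lambda\sim D_B^{\rm eff}k^2+\frac{\pi\kappa S}{6Uk}=D_B^{\rm eff}k_*^2\left[\Big(\frac k{k_*}\Big)^2+\frac{2k_*}k\right].\tag{14}
$$

This applies both to the eigenvalue constructed at $k_*$ and to every selected mode. The bracket has its unique minimum, 3, at $k=k_*$, which proves Eq. (5). ∎

The exponent 1/3 cannot be recovered by adjusting a dispersion coefficient. At δ = 0, suppose the inhibitor is given the uniform speed $\langle u\rangle U$ and a streamwise diffusivity $D_A+c_1U^2$, with any fixed $c_1\ge0$. This includes plug flow, the Taylor–Aris closure and the ansatz of Ref. [8]. Transverse modes then obey

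$$
\nu-\lambda=D_Bk^2+\frac{\kappa}{\lambda+\mu+(D_A+c_1U^2)k^2+i\langle u\rangle Uk}.
$$

At $k=U^{-1/2}$ one root has $\nu-\operatorname{Re}\lambda=O(1/U)$. Every unstable root has $\nu-\operatorname{Re}\lambda\ge D_Bk^2$, so the fastest one has $k=O(U^{-1/2})$. Each such closure therefore overestimates the wavelength by a factor of order at least $U^{1/6}$. It misses the inhibitor that remains near the wall and supplies the $1/s$ term in Eq. (12).

### C. Linear stability analysis of wide channels

For the profiles (6) we write

$$
\omega=(1-\delta)s,\qquad\theta=\frac{\delta s}{H^m}=\frac{\delta\omega}N,\qquad V=\operatorname{Im}\lambda+\delta su .
$$

Thus $V$ is a constant minus $\theta y^m$.

For a real polynomial $W$ of degree $m$, let $Z$ be the set of real parts of its roots, and define

$$
\chi_W=\operatorname{sgn}(W)\min\{1,\operatorname{dist}(\cdot,Z)\}.
$$

This function has Lipschitz constant 1. Such smoothed sign multipliers are standard in the study of enhanced dissipation [16].

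**Lemma 3.** *Let $I$ be a unit interval, and let $v$ be scalar or vector valued with $\|v\|_{H^1(I)}\le C$ and $\|v\|_{L^2(I)}\ge c$. For every complex polynomial $P$ of degree at most 2,*

$$
\int_I|P\chi_W||v|^2\ge c'\max_I|P|,
$$

*where $c'>0$ depends only on $c$ and $C$.*

*Proof.* Normalize $\max_I|P|=1$ and suppose the integrals tend to zero along a sequence. On a subsequence, $P$, $|\chi_W|$ and $v$ converge uniformly. The first two limits have finitely many zeros and the third is nonzero. The limiting integral is thus positive, a contradiction. ∎

*Proof of Theorem 2.* Define

$$
F(\omega)=E_m\left(\frac{\delta\omega}N\right)^{2/(m+2)}+\frac K{\omega^2}.\tag{15}
$$

Its unique minimum is at $\omega_*$ and equals $(m+3)K/\omega_*^2$. Note that $\omega_*$ is comparable to ℓ and that $H/\ell\to\infty$.

**Step 1: an eigenvalue with $\nu-\operatorname{Re}\lambda\sim F(\omega_*)$.** Take $\omega=\omega_*$. Then $k=o(1/\ell)$, and $L=\theta^{-1/(m+2)}$ is comparable to ℓ. We work on $(0,H)$, which for Poiseuille flow means restricting to even modes. Put

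$$
\xi=y/L,\qquad p=\mu+\nu+i\omega,\qquad\lambda=\nu-D_Bk^2-i\delta s-\kappa/p-\zeta/L^2,
$$

with ζ in a fixed disk. Equation (11) becomes

$$
\big[\mathcal B-\zeta+\kappa L^2(R-1/p)\big]b=0,\qquad\mathcal B=-D_B\partial_\xi^2-i\xi^m.\tag{16}
$$

Let $G=(\mathcal B+1)^{-1}$ on $(0,H/L)$, and $v=Gv_0$. Testing with $\bar v$ gives $\|v\|_{H^1}\le C\|v_0\|$. Testing with $\xi^m\bar v$ and taking the imaginary part gives

$$
\|\xi^mv\|^2\le\|v_0\|\|\xi^mv\|+mD_B\|v'\|\|\xi^{m-1}v\|.
$$

Hence $\xi^mG$ and $\partial_\xi^2G$ are uniformly bounded.

We have $R^{-1}=p+\epsilon+L^{-2}\mathcal A$, where $\epsilon=O(1/\ell)$ is a scalar and $\mathcal A=-D_A\partial_\xi^2-i\xi^m/\delta$. Therefore

$$
(R-1/p)G=-p^{-1}R\,(\epsilon+L^{-2}\mathcal A)G.
$$

Since $R$ and $\mathcal AG$ are bounded, this first gives $\|RG\|=O(1/\ell)$. Inserting that bound on the right gives $\|L^2(R-1/p)G\|=O(1/\ell)$.

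Extend $G$ by zero to $L^2(0,\infty)$. It converges in norm to the compact Neumann resolvent $G_\infty$ of the half-line. Indeed, along any weakly convergent sequence $v_0$, the bounds on $\|v\|_{H^1}$ and $\|\xi^mv\|$ make $v$ precompact in $L^2$. Every limit solves the half-line problem, whose coercive form has a unique solution.

On the half-line, $\mathcal B$ has the eigenfunctions

$$
\mathrm{Ai}\big(e^{-i\pi/6}D_B^{-1/3}\xi+a_1'\big)\quad(m=1),\qquad\exp\big(-\tfrac12e^{-i\pi/4}D_B^{-1/2}\xi^2\big)\quad(m=2).
$$

The eigenvalues are $\zeta_0=|a_1'|D_B^{1/3}e^{-i\pi/3}$ and $\zeta_0=D_B^{1/2}e^{-i\pi/4}$, so $\operatorname{Re}\zeta_0=E_m$.

The operator in Eq. (16), composed with $G$ and extended by the identity, converges to $I-(\zeta+1)G_\infty$. Lemma 2 gives an eigenvalue with $\zeta\to\zeta_0$. Since $\operatorname{Re}(\kappa/p)\sim K/\omega^2$,

$$
\nu-\sigma\le F(\omega_*)+o(\ell^{-2}).\tag{17}
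$$

**Step 2: inhibition in a selected mode.** Now take any selected mode, with $\|b\|=1$. Equations (3) and (17) show that $k$, $\|b'\|$ and $\|a\|_{H^1}$ are $O(1/\ell)$. Define anew

$$
\Lambda=\nu-\operatorname{Re}\lambda-D_Bk^2,\qquad z_0=\mu+\operatorname{Re}\lambda+D_Ak^2,\qquad p=z_0+i(1-1/\delta)\operatorname{Im}\lambda.
$$

Then $\Lambda=O(\ell^{-2})$ and $z_0\to\mu+\nu$. The eigenvalue equations read

$$
-D_Aa''+(p+iV/\delta)a=-gb,\qquad-D_Bb''+(iV-\Lambda)b=ga.\tag{18}
$$

Multiply the first by $\alpha\bar b$ and the conjugate of the second by $a$, then add and integrate. For a bounded real constant α,

$$
\int\big[\alpha p+i(\alpha/\delta-1)V\big]a\bar b=-\alpha g+O(\ell^{-2}).
$$

The choice α = δ gives $1/|p|=O(1/\ell)$. For α = 1 the bracket is

$$
p+i(1/\delta-1)V=z_0+i\omega u,\tag{19}
$$

so $\omega\|a\|\ge g-o(1)$. Hence $\omega\ge c\ell$, and Eq. (3) yields

$$
\nu-\sigma\ge D_B\|b'\|^2+K/\omega^2-o(\ell^{-2}).\tag{20}
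$$

**Step 3: the cost of shear.** Solve the first equation in (18) for $pa$ and substitute into the second. This gives the exact identity

$$
-\Big(D_Bb+\frac{gD_A}pa\Big)''+iV\Big(b+\frac g{\delta p}a\Big)+\Big(\frac\kappa p-\Lambda\Big)b=0.
$$

Put $\beta=b+ga/(\delta p)$, so that $\|\beta-b\|_{H^1}=O(\ell^{-2})$. Then

$$
-D_B\beta''+i\big(V+\operatorname{Im}(\kappa/p)\big)\beta-\big(\Lambda-\operatorname{Re}(\kappa/p)\big)\beta=h''+r.
$$

Here $h=(g/p)(D_A-D_B/\delta)a$ satisfies $\|h'\|=O(\ell^{-2})$, and $\|r\|=O(\ell^{-3})$.

Rescale by $\xi=y/\ell$ and $v(\xi)=\ell^{1/2}\beta(\ell\xi)$. The function $v$ is bounded in $H^1$, has $\|v\|\to1$, and satisfies

$$
-D_Bv''+iWv-Ev=O(1/\ell)\quad\text{in }(H^1)^*.\tag{21}
$$

The number $E$ is real and bounded, and

$$
W=\ell^2\big(V+\operatorname{Im}(\kappa/p)\big)=W(0)-t\xi^m,\qquad t=\delta\omega/\ell\ge c.
$$

Testing Eq. (21) with $\bar v$ (real part) and with $\chi_W\bar v$ (imaginary part) gives

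$$
E=\ell^2D_B\|b'\|^2+o(1),\qquad\int|W\chi_W||v|^2\le C.\tag{22}
$$

Since $|W|\ge t\operatorname{dist}(\xi,Z)^m$, the mass of $v$ farther than $M\ge1$ from $Z$ is $O(M^{-m})$. Some unit interval $I$ thus carries mass bounded away from zero. By Lemma 3, $W$ is bounded on $I$. In particular $t$ is bounded.

Translate $I$ to $(0,1)$ and pass to a subsequence. We obtain a nonzero $H^1$ solution of $-D_Bv''+iPv=Ev$, where $P$ is a real polynomial of degree $m$ with leading coefficient $-t<0$. The domain is the line, or a half-line with a Neumann condition.

For $m=2$, the derivative $-2t\xi$ of $W$ is bounded on $I$, so $I$ stays a bounded distance from ξ = 0. The limiting domain is therefore the line. The eigenvalues of $-D_B\partial^2-it\xi^2$ are $(2n+1)(D_Bt)^{1/2}e^{-i\pi/4}$, $n\ge0$ [12]. Hence $E\ge E_2t^{1/2}$.

For $m=1$, the solution decaying at $+\infty$ is an Airy function $\mathrm{Ai}(c_1\xi+c_2)$ with $\arg c_1=-\pi/6$. It grows exponentially at $-\infty$, so the whole line is excluded. On a half-line, after reflection and conjugation if needed, the Neumann condition gives $E=\frac12|a_n'|(D_Bt^2)^{1/3}$ for some $n$. Hence $E\ge E_1t^{2/3}$.

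The same argument applies to every subsequence. Combining it with Eqs. (20) and (22),

$$
\nu-\sigma\ge F(\omega)-o(\ell^{-2}).
$$

Together with Eq. (17), and because $\omega/\ell$ stays in a compact subset of $(0,\infty)$, this proves $\omega\sim\omega_*$ and Eq. (8).

It remains to locate the mode when $m=1$. On $I$ we have $V=O(1/\ell)$. Since $|p|\ge c\ell$ and $\omega\le C\ell$, Eq. (19) shows that $u$ is bounded away from zero there. The nearby wall is thus $y=0$, not the wall at rest. In both flows $I$, and hence $Z$, stays a bounded distance from ξ = 0. This proves the concentration statement. ∎

### D. Selection of longitudinal modes

For δ near 1 we use a quadratic energy adapted to the Turing mode, in the spirit of the common Lyapunov functions of Ref. [17]. This energy controls only one combination of $a$ and $b$. The main task is to show that shear prevents that combination from being small.

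*Proof of Theorem 3.* The case $k=0$ was settled in Sec. II. Suppose Eq. (9) fails along a sequence with $k>0$, $N\le c_j$ and $c=c_j\to0$. Then $\delta\to1$ and $\omega=N\theta/\delta=o(\theta)$. Put

$$
\epsilon=\omega+\sqrt{c_j}\min(1,\theta).
$$

Then $\epsilon=o(\theta)$ and $\operatorname{Re}\lambda\ge\sigma_T-C\epsilon^2$. Also $0<\operatorname{Re}\lambda\le\nu$ for large $j$. With $w=(a,b)$, Eq. (3) shows that $k$ is bounded and $\|w'\|\le C\|w\|$.

Introduce

$$
\varphi=\rho a+b,\qquad\psi=a+\rho b,\qquad P=\operatorname{Re}\lambda-\sigma_T+iV,\qquad X=k^2-q_c-\partial_y^2.
$$

By Eq. (4), Eqs. (1) and (2) are

$$
Pa=-D_AXa-g\varphi-i\omega ua,\qquad Pb=-D_BXb+(g/\rho)\varphi.
$$

With $d=\sqrt{D_AD_B}$ and $c_0=\mu-\nu+2\sigma_T>0$, their linear combinations are

$$
P\psi=-dX\varphi-i\omega ua,\tag{23}
$$

$$
P\varphi=dX\psi-\big[(D_A+D_B)(k^2-\partial_y^2)+c_0\big]\varphi-i\rho\omega ua.\tag{24}
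$$

Test these with $\bar\psi$ and $\bar\varphi$ and add the real parts. The terms containing $d$ cancel. Since $\psi+\rho\varphi=2\rho\varphi-(\rho^2-1)a$, the terms containing ω contribute at most $2\rho\omega\|a\|\|\varphi\|$. Thus

$$
c_0\|\varphi\|^2\le C\epsilon^2\|w\|^2+2\rho\omega\|a\|\|\varphi\|,
$$

and so $\|\varphi\|\le C\epsilon\|w\|$.

Next test Eqs. (1) and (2) with $\chi_V\bar a$ and $\chi_V\bar b$ and take imaginary parts. As $\operatorname{Re}P$ is bounded, this gives $\int|P\chi_V||w|^2\le C(1+\omega)\|w\|^2$. Altogether,

$$
\int\left[|w'|^2+\frac{|\varphi|^2}{\epsilon^2}+\frac{|P\chi_V||w|^2}{1+\omega}\right]\le C\int|w|^2.\tag{25}
$$

Cover the cross-section by unit subintervals, with each point covered at most twice. On at least one such interval $I$, the function $w$ is nonzero and Eq. (25) holds with constant $2C$. Normalize $\|w\|_{L^2(I)}=1$ and translate $I$ to $(0,1)$.

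Let $Q=\max_I|P|$. The leading coefficient of $P$ has modulus θ, so $Q\ge c'\theta$ with a fixed $c'>0$. Lemma 3 gives $Q\le C(1+\omega)$. Because $\omega=o(\theta)$, it follows that θ is bounded. Hence $\epsilon\to0$ and $\epsilon/Q\to0$.

On a subsequence, $w$ converges uniformly on $I$ to a nonzero function, while $\varphi\to0$. As $\rho\ne1$, ψ has a nonzero limit $\psi_\infty$. Likewise $P/Q$ converges to a nonzero polynomial $P_\infty$.

Divide Eq. (23) by $Q$. Its right side tends to zero in distributions on $I$, since $\|\varphi\|_{L^2(I)}/Q\to0$ and $\omega/Q\to0$. Therefore $P_\infty\psi_\infty=0$, which is impossible. ∎

In summary, the fastest growing mode in a differential shear flow follows the laws (5) and (8), and in wide channels it changes type when $1-\delta$ is of order $H^{-m}$. The transverse and longitudinal selection reported in Ref. [8] at δ = 0 and δ = 1 is confirmed in the regimes stated above. The effective-diffusion law for the length scale fails at strong shear and is replaced by the cube-root law (7).

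These results concern the linear stage of pattern formation. They do not describe nonlinear saturation or conflict with simulations at moderate shear. The constants in Eq. (10) are not computed, and the joint limit $\delta\to0$, $H\to\infty$ is not covered.
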